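\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\hF{\widehat{\mathcal F}}
\newcommand\N{\mathbb N}
\newcommand\proj{{\restriction}}
\newcommand\sub{\subseteq}
\newcommand\supe{\supseteq}
\newcommand\sm{\smallsetminus}
\newcommand\es{\emptyset}
\newcommand\dcl[1]{\lceil #1\rceil}
\DeclareMathOperator{\tr}{tr}

\title{Compactness and duality\\ in profinite separation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We characterize when a profinite separation system has a closed nested subset whose splitting stars obey given constraints in all its finite projections. This strengthens the tree set compactness theorem of Diestel and Kneip to an equivalence, and removes a hypothesis which, as we show, makes that theorem trivial for tree sets with infinite chains. We also answer their question on closed tree sets in the negative.

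Using this, we prove a tangle-tree duality theorem for profinite submodular separation systems. It yields a duality between tangles and branch-decompositions for all infinite matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper continues the study of profinite separation systems begun by Diestel and Kneip~\cite{DK}. We replace their main result, the tree set compactness theorem, by an exact characterization. We then prove a duality theorem of the kind for which that result was designed.

A tangle, as introduced by Robertson and Seymour~\cite{GMX}, selects one side of every low-order separation of a graph in a coherent way. If a finite graph has no tangle of a given order, then a nested set of separations certifies this. Diestel and Oum~\cite{DO} extended this duality to finite abstract separation systems~\cite{ASS}. There, a tangle is a consistent orientation that includes no star from a given set~$\F$, and the certificate is a tree all whose nodes carry stars from~$\F$. Diestel, Erde and Wei\ss auer~\cite{DEW} showed that this applies to all submodular separation systems if $\F$ is standard and closed under shifting. See~\cite{vBD} for a more recent approach.

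To carry such certificates over to an inverse limit $S$ of finite separation systems~$S_p$, Diestel and Kneip proved the following \cite[Theorem~6.6]{DK}. If $S$ has no degenerate elements, $\F$ is `essentially closed', and every $S_p$ has a nested subset that is `essentially over' an enlarged projection of~$\F$, then $S$ has a closed nested subset over~$\F$. They asked when this subset can be chosen to be a tree set.

A duality theorem based on this was announced as work of Bowler, Diestel and Mazoit (see~\cite{DK,DO}), but to our knowledge has not appeared. Kneip~\cite{KneipTreeSets} has since characterized the profinite tree sets, and Elbracht, Kneip and Teegen~\cite{EKT} have found trees of tangles in profinite universes. The closest duality results are due to Albrechtsen~\cite{Albrechtsen}, who settled the case of infinite graphs. For graphs her theorems give more than ours, as her certificates are graph-theoretic trees. They are stated in terms of ends and components, and do not cover matroids or abstract separation systems.

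Our starting point is that being essentially closed is more restrictive than it looks. If the essential separations of a closed nested set over such an $\F$ contain an infinite chain, then a single separation already forms a tree set over~$\F$ (Proposition~\ref{prop:collapse}). So the compactness theorem of~\cite{DK} has no content in cases where even a ray is needed as a certificate.

We therefore compare stars differently. Instead of deleting the trivial elements from a projected star we retain its maximal elements, which form its \emph{trace}. Let $\F$ be any set of subsets of~$S$, and let $\hF$ consist of the sets whose trace in each $S_p$ is the trace of a member of~$\F$. Our compactness theorem, Theorem~\ref{thm:compact}, needs no assumptions on $S$ or $\F$ to show that
\begin{quote}\em
$S$ has a closed nested subset over~$\hF$ if and only if every $S_p$ has a nested subset over the traces of~$\F$.
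\end{quote}
If $\F$ consists of stars and $S$ has no degenerate elements, it adds a third equivalent assertion: that no closed orientation of $S$ avoids~$\hF$. Our duality theorem, Theorem~\ref{thm:duality}, says that under the hypotheses used for finite systems in~\cite{DEW},
\begin{quote}\em
a closed submodular separation system without degenerate elements in a profinite universe has either a closed $\F$-tangle or a closed nested subset over~$\hF$, but not both.
\end{quote}
Unlike in the finite case, $\F$-separability without submodularity does not suffice for this (Example~\ref{ex:cantor}).

Section~\ref{sec:sep} collects the facts about separation systems that need no topology, and Section~\ref{sec:traces} introduces traces. In Section~\ref{sec:nested} we match the splitting sets of a closed nested set with those of its projections. The compactness theorem follows in Section~\ref{sec:compact}. In Section~\ref{sec:ess} we deduce the theorem of~\cite{DK} from it and answer the question about tree sets. Section~\ref{sec:duality} contains the duality theorem, which we apply to matroids in Section~\ref{sec:matroids}.

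\section{Separation systems}\label{sec:sep}

We follow~\cite{ASS,DK}, except that all our separations are oriented and we omit the arrows. Thus, a \emph{separation system} is a poset $S$ with an order-reversing involution $s\mapsto s^*$. A \emph{subsystem} is a subset closed under~${}^*$, with the induced order. For $A\sub S$ we write $A^*:=\{\,a^*\mid a\in A\,\}$, and denote by $\max A$ the set of its maximal elements and by $\dcl A$ its down-closure.

A separation $r$ is \emph{degenerate} if $r=r^*$, and \emph{small} if $r\le r^*$. It is \emph{trivial} in~$S$ if some $s\in S$, a \emph{witness}, satisfies $r<s$ and $r<s^*$. Trivial separations are small and nondegenerate, and anything strictly below a small separation is trivial. Note that
\begin{equation}\label{eq:between}
\text{if $r$ is nontrivial and $r\le x\le r^*$, then $x\in\{r,r^*\}$.}
\end{equation}
The inverses of small and trivial separations are \emph{co-small} and \emph{co-trivial}. A separation is \emph{essential} if it is neither degenerate, trivial nor co-trivial.

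Two separations $r,s$ are \emph{nested} if $r$ is comparable with $s$ or with~$s^*$. A set is nested if its elements are pairwise nested. A \emph{tree set} is a nested separation system all whose elements are essential. A \emph{star} is a set of nondegenerate separations in which $r\le s^*$ for all distinct $r,s$.

An \emph{orientation} of $S$ is a set $O$ containing exactly one element of each set~$\{s,s^*\}$. It \emph{avoids} $\F\sub 2^S$ if it has no subset in~$\F$. It is \emph{consistent} if $r^*\le s$ with $r,s\in O$ implies $r=s$. We call it \emph{regular} if there are no $r,s\in O$ with $r^*\le s$ at all, that is, if it is consistent and has no co-small element. In the absence of degenerate elements, the regular orientations are the down-closed ones.

Let $\tau$ be a nested separation system. A consistent orientation $O$ of $\tau$ \emph{splits at}~$\sigma$ if $\sigma=\max O$ and $O\sub\dcl\sigma$. Then $\sigma$ \emph{splits}~$\tau$, or is a \emph{splitting set} of~$\tau$. We say that $\tau$ is \emph{over}~$\F$ if all its splitting sets lie in~$\F$.

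\begin{LEM}[{\cite[Lemmas 4.1, 4.4, 4.5]{ASS}}]\label{lem:known}
Let $\tau$ be a nested separation system. If $d\in\tau$ is degenerate, then $\{d\}$ is the unique splitting set of~$\tau$. If $\tau$ has no degenerate element, then its splitting sets are stars of essential separations, and every essential separation is maximal in some consistent orientation of~$\tau$.
\end{LEM}

Splitting orientations come in two kinds.

\begin{LEM}\label{lem:kinds}
Let $O$ be a consistent orientation of a nested separation system~$\tau$ that splits at~$\sigma$.
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item If $O$ is not regular, then $\sigma=\{m\}$ with $m$ co-small.
\item If $O$ is regular, then $O=\dcl\sigma$, and $O=\dcl m\cup\dcl n\cup(\dcl{m^*}\cap\dcl{n^*})$ for any two distinct $m,n\in\sigma$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) By Lemma~\ref{lem:known} we may assume that $\sigma$ is a star. Some $m\in\sigma$ lies above a co-small separation and so is co-small. Any other $x\in\sigma$ would satisfy $x\le m^*\le m$, but $\sigma$ is an antichain.

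(ii) The first equation holds as $O$ is down-closed. In the second, `$\sub$' follows from the star property. Conversely, if $x\le m^*$ and $x\le n^*$ but $x\notin O$, then $x^*\in O$ lies above two distinct maximal elements of~$O$, which is impossible.
\end{proof}

If $\tau$ is infinite, an essential separation need not lie in any splitting star. The following criterion ensures that it does. It always applies when $\tau$ is finite.

\begin{LEM}\label{lem:instar}
Let $m$ be an essential element of a nested separation system $\tau$ without degenerate elements, and let $Z:=\{\,x\in\tau\mid x<m^*\}$. If $m$ is co-small, or if $Z\sub\dcl{\max Z}$, then $m$ lies in a splitting star of~$\tau$.
\end{LEM}

\begin{proof}
Let $O$ be a consistent orientation in which $m$ is maximal. By this maximality, $Z\sub O$. No $x\in O\sm\{m\}$ lies above $m$ or~$m^*$, so $O\sub\dcl m\cup Z$. If $m$ is co-small, then $O$ splits at~$\{m\}$. Otherwise consider any $x\in O\sm\dcl m$, and pick $z\in\max Z$ above~$x$. All elements of $O$ above~$z$ lie in~$Z$, so $z\in\max O$. Hence $O$ splits.
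\end{proof}

Finally we need a variant of the weak duality theorem of Diestel and Oum~\cite{DO}. We include a proof, since we make no assumption about trivial separations.

\begin{LEM}\label{lem:weak}
Let $R$ be a finite separation system without degenerate elements, and let $\G$ be a set of stars in~$R$. If no orientation of $R$ avoids~$\G$, then $R$ has a nested subsystem over $\{\,\max\sigma\mid\sigma\in\G\,\}$.
\end{LEM}

\begin{proof}
Starting from $D=\es$, add to $D$ a new element $x$ whenever there is a star $\sigma_x\in\G$ with $x^*\in\sigma_x$ and $\sigma_x\sm\{x^*\}\sub D$, for as long as possible.

Suppose the final set $D$ includes no star from~$\G$. Then $D\cap D^*=\es$, as $x,x^*\in D$ would give $\sigma_x\sub D$. Extend $D$ to an orientation $O$ by repeatedly adding a separation that is maximal among those $x$ for which neither $x$ nor $x^*$ has been chosen. There is a star $\sigma\in\G$ with $\sigma\sub O$. Let $m$ be the element of $\sigma\sm D$ that was added first. Any other $x\in\sigma\sm D$ would satisfy $m<x^*$, contrary to the choice of~$m$. So $\sigma\sm\{m\}\sub D$ and thus $m^*\in D$, a contradiction.

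Hence some $\sigma_0\in\G$ is a subset of~$D$. Build a tree $T$ with labelled oriented edges as follows. The root has one child for every $x\in\sigma_0$, and a child created for $x$ has one child for every element of $\sigma_x\sm\{x^*\}$. The edge from a child created for $x$ to its parent has label~$x$, and its reverse has label~$x^*$. By the construction of~$D$, the tree is finite. The edges entering a node are labelled bijectively by a star in~$\G$. By the star property, labels therefore increase weakly along every directed path, so the set $\tau$ of labels is a nested subsystem.

Let $Q$ be a consistent orientation of~$\tau$. It orients the edges of~$T$, and the star $\sigma\in\G$ at a sink satisfies $\sigma\sub Q$. For every $x\in Q$ there is an $s\in\sigma$ with $x\le s$ or $x^*\le s$. In the latter case $x=s$ by consistency. Thus $Q\sub\dcl\sigma$, and $\max Q=\max\sigma$.
\end{proof}

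\section{Inverse limits and traces}\label{sec:traces}

From now on, $P$ is a nonempty directed poset and $S=\varprojlim\,(\,S_p\mid p\in P\,)$ is a \emph{profinite} separation system. That is, the $S_p$ are finite separation systems, the bonding maps preserve $\le$ and commute with~${}^*$, and both $\le$ and ${}^*$ are defined on $S$ coordinatewise. We write $x\proj p$ and $A\proj p$ for the projections to $S_p$ of an element and a subset of~$S$, or of $S_q$ with $q\ge p$. For $\F\sub 2^S$ let $\F\proj p:=\{\,\sigma\proj p\mid\sigma\in\F\,\}$. A statement holds for \emph{large~$p$} if it holds for all $p$ above some $p_0\in P$.

The space $S$ is compact and Hausdorff, its order is a closed relation, and ${}^*$ is continuous. Every inverse system of nonempty finite sets has a limit. We use the following facts from \cite[Sections 3--5]{DK} freely. In a closed subset of~$S$, every element lies below a maximal and above a minimal one. If sets $A_p\sub S_p$ satisfy $A_q\proj p=A_p$ for all $p\le q$, then $A=\varprojlim A_p$ is closed, satisfies $A\proj p=A_p$, and is nested if all the $A_p$ are. If $S$ has no degenerate elements, then neither does $S_p$ for large~$p$. We shall also use compactness in this form:
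\begin{equation}\label{eq:compact}
\begin{minipage}[c]{0.85\textwidth}\em
If closed subsets $C_p$ of $S$ or $S^2$ have empty intersection and satisfy $C_q\sub C_p$ for $p\le q$, then $C_p=\es$ for large~$p$.
\end{minipage}
\end{equation}

\begin{LEM}\label{lem:level}
Assume that $S$ has no degenerate elements, and let $O$ be a closed orientation of~$S$. For large~$p$, the set $O\proj p$ is an orientation of $S\proj p$ whose preimage in $S$ is~$O$.
\end{LEM}

\begin{proof}
Apply \eqref{eq:compact} to the sets $\{\,(x,y)\in O^2\mid x^*\proj p=y\proj p\,\}$.
\end{proof}

The projection of a splitting star can contain trivial separations, so it has to be trimmed before it can split anything. In~\cite{DK}, a set $\sigma$ is trimmed to the set $\sigma^-$ of those of its elements that are not trivial with a witness in~$\sigma$. This operation does not commute with further projections.

\begin{EX}
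Map the separation system $x<m^*<m<x^*$ onto $m^*<m$ by fixing $m$ and sending $x$ to~$m^*$. Let $\sigma=\{x,m\}$. The image of $\sigma^-$ is~$\{m\}$. The image of $\sigma$ is $\{m^*,m\}$, which has no trivial element.%
\footnote{So \cite[Lemma~6.3]{DK} needs an exception. We do not use that lemma, and Corollary~\ref{cor:DK} shows that the main theorem of~\cite{DK} is unaffected.}\qed
\end{EX}

Instead, we define the \emph{trace} at $p$ of a subset $\sigma$ of~$S$, or of $S_q$ with $q\ge p$, as
$$\tr_p\sigma:=\max(\sigma\proj p).$$
If $\sigma\sub A\sub\dcl\sigma$, then $\tr_p\sigma=\tr_p A$. In particular, $\tr_p\tr_q\sigma=\tr_p\sigma$ whenever $p\le q$. The star property implies that
\begin{equation}\label{eq:cosmall}
\text{if $\sigma$ is a star, $s\in\sigma$ and $s\proj p$ is co-small, then $\tr_p\sigma=\{s\proj p\}$.}
\end{equation}

A \emph{trace system} is a family $(\,\G_p\mid p\in P\,)$ in which $\G_p$ is a set of antichains of~$S_p$, and $\tr_p\rho\in\G_p$ whenever $\rho\in\G_q$ and $p\le q$. Its \emph{limit set} is
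$$\G:=\{\,\sigma\sub S\mid \tr_p\sigma\in\G_p\text{ for all }p\in P\,\}.$$
Every $\F\sub 2^S$ defines a trace system by $\tr_p\F:=\{\,\tr_p\sigma\mid\sigma\in\F\,\}$. We denote its limit set by~$\hF$. This is the largest subset of $2^S$ with the same traces as~$\F$.

\section{Closed nested separation systems}\label{sec:nested}

Throughout this section, $\tau$ is a closed nested subsystem of~$S$. Whether an element of $\tau$ is trivial or essential is measured in~$\tau$. Our aim is to show that traces translate between the splitting sets of $\tau$ and those of its projections. Results of this kind appear in \cite[Lemmas 5.10, 5.12 and Proposition~5.13]{DK}, but those that concern the limit have exceptions for co-small separations. The first two lemmas will let us avoid these. As finite separation systems are profinite, they apply to finite systems too.

\begin{LEM}\label{lem:witness}
If $\tau$ has no degenerate elements, then every trivial $r\in\tau$ has an essential witness.
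\end{LEM}

\begin{proof}
The small elements of $\tau$ form a closed set. Let $a\ge r$ be maximal in it. If $a$ is nontrivial, then it is essential and $r<a<a^*$. If $a$ is trivial with witness~$t$, then neither $t$ nor $t^*$ is small. So $t$ is essential, and it is a witness for $r$ too.
\end{proof}

Although not every essential separation lies in a splitting star, it can be approximated by separations that do.

\begin{LEM}\label{lem:dense}
Assume that $\tau$ has no degenerate elements. For every essential $a\in\tau$ and every $p\in P$, some splitting star of $\tau$ has an element $m\ge a$ with $m\proj p=a\proj p$.
\end{LEM}

\begin{proof}
If $a$ is co-small, apply Lemma~\ref{lem:instar} with $m:=a$. If not, pick $q\ge p$ such that $a\proj q$ is not co-small. Let $m\ge a$ be maximal in the closed set $\{\,x\in\tau\mid x\proj q=a\proj q\,\}$. Then $m$ is not co-small, and it is nontrivial because $a$ is. So $m$ is essential. By its maximality,
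$$\{\,x\in\tau\mid x<m^*\}=\{\,x\in\tau\mid x\le m^*\text{ and }x\proj q\ne m^*\proj q\,\}.$$
This set is closed, so Lemma~\ref{lem:instar} applies.
\end{proof}

Now every splitting set of a projection can be lifted.

\begin{PROP}\label{prop:up}
For every $p\in P$ and every splitting set $\rho$ of $\tau\proj p$ there is a splitting set $\sigma$ of $\tau$ with $\tr_p\sigma=\rho$.
\end{PROP}

\begin{proof}
If $d\in\tau$ is degenerate, then $\rho=\{d\proj p\}$ by Lemma~\ref{lem:known}, and we take $\sigma=\{d\}$. So assume that $\tau$ has no degenerate elements. Let $Q$ be a consistent orientation of $\tau\proj p$ that splits at~$\rho$.

If $Q$ is regular, its preimage $O$ in $\tau$ is a closed regular orientation of~$\tau$. Being closed, $O$ splits at $\sigma:=\max O$, and $\tr_p\sigma=\tr_p O=\max Q=\rho$.

Otherwise $\rho=\{c\}$ with $c$ co-small, by Lemma~\ref{lem:kinds}. By Lemma~\ref{lem:dense} and~\eqref{eq:cosmall} it suffices to find an essential element of $\tau$ that projects to~$c$. Pick $a\in\tau$ with $a\proj p=c$. If $a$ is not essential, then some $r\in\{a,a^*\}$ is trivial. Its projection is a small element of $\{c,c^*\}$, and hence equals~$c^*$. Let $t$ be an essential witness for~$r$. Then $c^*\le t\proj p\le c$. By Lemma~\ref{lem:known}, $c^*$~is not trivial in~$\tau\proj p$. So by~\eqref{eq:between} one of $t,t^*$ projects to~$c$.
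\end{proof}

Applying this to the inverse system $(\,S_p\mid p\le q\,)$, whose limit is~$S_q$, we obtain a local version.

\begin{COR}\label{cor:local}
If $p\le q$ and $\tau_q$ is a nested subsystem of~$S_q$, then every splitting set of $\tau_q\proj p$ is the trace of a splitting set of~$\tau_q$.\qed
\end{COR}

For the other direction we need a fact that also follows from \cite[Lemmas 7.2, 7.3]{DK}. It is immediate from Lemma~\ref{lem:kinds}\,(ii), since the sets $\dcl x$ are closed.

\begin{LEM}\label{lem:regclosed}
Every regular orientation of $\tau$ that splits is closed.\qed
\end{LEM}

It can happen that $\sigma$ splits $\tau$ while $\tr_p\sigma$ does not split $\tau\proj p$ for any~$p$. This is so for the co-small singleton in \cite[Example~5.7]{DK}. However, it will be enough to find $\tr_p\sigma$ as the trace of a splitting set at a higher level.

\begin{PROP}\label{prop:down}
For every splitting set $\sigma$ of $\tau$ and every $p\in P$ there are $q\ge p$ and a splitting set $\rho$ of $\tau\proj q$ with $\tr_p\rho=\tr_p\sigma$.
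\end{PROP}

\begin{proof}
If $d\in\tau$ is degenerate, then $\sigma=\{d\}$ and $\{d\proj p\}$ splits~$\tau\proj p$. So assume that $\tau$ has no degenerate elements. As we may increase~$p$, we may assume that $\tau\proj p$ has none either. Let $O$ be a consistent orientation of $\tau$ that splits at~$\sigma$.

If $O$ is regular, then it is closed. By~\eqref{eq:compact} there is a $q\ge p$ for which no $x,y\in O$ satisfy $x^*\proj q\le y\proj q$. Then $O\proj q$ is a regular orientation of~$\tau\proj q$. It splits at $\rho:=\tr_q O=\tr_q\sigma$, which is as desired.

Otherwise $\sigma=\{m\}$ with $m$ co-small and essential. By~\eqref{eq:between}, the closed sets
$$C_q:=\big\{\,x\in\tau\ \big|\ m^*\proj q\le x\proj q\le m\proj q\ \text{ and }\ x\proj p\notin\{m\proj p,\,m^*\proj p\}\,\big\}$$
have empty intersection. Choose $q\ge p$ with $C_q=\es$. We claim that $\tau\proj q$ has an essential element $t$ with $t\proj p=m\proj p$. If $m\proj q$ is essential, it will do. If not, then it is co-trivial, as it is co-small and nondegenerate. By Lemma~\ref{lem:witness} there is then an essential $t\in\tau\proj q$ with $m^*\proj q<t<m\proj q$. As $C_q=\es$, one of $t,t^*$ projects to $m\proj p$. This proves the claim.

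By Lemma~\ref{lem:instar}, $t$ lies in a splitting star $\rho$ of~$\tau\proj q$. By~\eqref{eq:cosmall} we have $\tr_p\rho=\{m\proj p\}=\tr_p\sigma$.
\end{proof}

\section{The compactness theorem}\label{sec:compact}

We can now prove our first main result. The case to keep in mind is that of $\G_p=\tr_p\F$ and $\G=\hF$.

\begin{THM}\label{thm:compact}
Let $S=\varprojlim\,(\,S_p\mid p\in P\,)$ be any profinite separation system, and let $(\,\G_p\mid p\in P\,)$ be a trace system with limit set~$\G$. A closed nested subsystem $\tau$ of $S$ is over~$\G$ if and only if $\tau\proj p$ is over $\G_p$ for every~$p$. Moreover, the following are equivalent:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $S$ has a closed nested subsystem over~$\G$.
\item Every $S_p$ has a nested subsystem over~$\G_p$.
\end{enumerate}
If $S$ has no degenerate elements and $\G_p$ consists of stars for large~$p$, then these are also equivalent to:
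\begin{enumerate}
\item[\rm(iii)] No closed orientation of $S$ avoids~$\G$.
\end{enumerate}
\end{THM}

\begin{proof}
If $\tau$ is over~$\G$, then every $\tau\proj p$ is over $\G_p$ by Proposition~\ref{prop:up}. The converse follows from Proposition~\ref{prop:down}. In particular, (i) implies~(ii).

(ii)$\to$(i). Let $\mathcal T_p$ be the finite nonempty set of nested subsystems of $S_p$ over~$\G_p$. By Corollary~\ref{cor:local}, the $\mathcal T_p$ form an inverse system under projection. Let $(\,\tau_p\mid p\in P\,)$ be one of its limits. Then $\tau:=\varprojlim\tau_p$ is a closed nested subsystem with $\tau\proj p=\tau_p$ for all~$p$, and hence is over~$\G$.

(iii)$\to$(ii). By Corollary~\ref{cor:local} it suffices to consider large~$p$. So we may assume that $S_p$ has no degenerate elements and $\G_p$ consists of stars. Let $Q$ be an orientation of~$S_p$. Its preimage is a closed orientation of~$S$, and thus includes some $\sigma\in\G$. Then $Q$ includes $\tr_p\sigma\in\G_p$. So no orientation of $S_p$ avoids~$\G_p$. As $\G_p$ consists of antichains, Lemma~\ref{lem:weak} yields~(ii).

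(i)$\to$(iii). Let $\tau$ be as in~(i), and let $O$ be a closed orientation of~$S$. If $\tau=\es$ then $\es\in\G$, and we are done. Otherwise the set $X$ of essential elements of $\tau$ that lie in $O$ is nonempty, by Lemma~\ref{lem:witness}. Let $m$ be a maximal element of its closure $\overline X\sub O\cap\tau$.

Suppose first that $m$ is co-small. For every~$p$, some element of $X$ projects to~$m\proj p$. By Lemma~\ref{lem:dense} and~\eqref{eq:cosmall}, $\{m\proj p\}$ is the trace of a splitting star of~$\tau$, and so lies in~$\G_p$. Hence the subset $\{m\}$ of $O$ lies in~$\G$.

Suppose now that $m$ is not co-small. It is not trivial either, since an essential witness or its inverse would be a larger element of~$X$. So $m\in X$. Choose $p$ for $O$ as in Lemma~\ref{lem:level}. By Lemma~\ref{lem:dense}, some splitting star $\sigma$ of $\tau$ contains an $m'\ge m$ with $m'\proj p=m\proj p$. Then $m'\in X$, so $m'=m$. For every other $x\in\sigma$ the separation $x^*>m$ is essential, and hence not in~$O$. Thus $O$ includes $\sigma\in\G$.
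\end{proof}

If $S$ has no degenerate elements and $\F$ is a set of stars, then $\tr_p\F$ consists of stars for large~$p$, so all three assertions are equivalent. Note that (ii) cannot distinguish $\F$ from~$\hF$. Our next lemma shows that, as far as splitting sets are concerned, passing to $\hF$ only amounts to taking limits and discarding non-maximal elements.

\begin{LEM}\label{lem:hull}
Let $\F\sub 2^S$, and let $\sigma$ split a closed nested subsystem of~$S$. Then $\sigma\in\hF$ if and only if $\sigma=\max\eta$ for a closed set $\eta\sub S$ with $\eta\proj p\in\F\proj p$ for all~$p$.
\end{LEM}

\begin{proof}
If $\eta$ exists, then $\tr_p\sigma=\tr_p\eta\in\tr_p\F$ for all~$p$. Conversely, let $\sigma\in\hF$. The sets $\{\,\zeta\in\F\proj p\mid\max\zeta=\tr_p\sigma\,\}$ form an inverse system of nonempty finite sets. Let $(\,\zeta_p\mid p\in P\,)$ be a limit. Then $\eta:=\varprojlim\zeta_p$ is closed, and $\eta\proj p=\zeta_p$.

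There is a closed set $A$ with $\max A=\sigma$: take $\sigma$ itself if $|\sigma|\le 1$, and otherwise the orientation that splits at~$\sigma$ (Lemmas \ref{lem:kinds} and~\ref{lem:regclosed}). The closed sets $A$ and $\eta$ have the same traces. By~\eqref{eq:compact}, each element of either set lies below an element of the other. Hence $\max\eta=\max A=\sigma$.
\end{proof}

For example, suppose that $S$ has no small elements, so that its stars are antichains. Let $\F$ be a set of stars that is closed in the ordinary sense of~\cite{DK}: it contains every $\eta$ with $\eta\proj p\in\F\proj p$ for all~$p$. Then a closed nested subsystem is over $\hF$ if and only if it is over~$\F$.

\section{Essentially closed sets of stars}\label{sec:ess}

Let us now compare Theorem~\ref{thm:compact} with the compactness theorem of~\cite{DK}. In this section $S$ has no degenerate elements, and $\F$ is a set of stars in~$S$.

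We first recall the terms needed. Call $c\in S_p$ \emph{inconsistent} if $c=x\proj p=y\proj p$ for distinct $x,y\in S$ with $x^*<y$. An element of $S$ is \emph{finitely inconsistent} if all its projections are inconsistent; it is then co-small. An element $r$ is \emph{finitely trivial} if $r\proj q$ is trivial in $S\proj q$ for cofinally many~$q$; it is then small. Trivial separations are finitely trivial. The set $\F$ is \emph{essentially closed} if it contains
\begin{enumerate}[(E1)]\itemsep=0pt
\item every $\sigma\sub S$ such that for each $p$ there is an $\eta\in\F$ for which either $(\eta\proj p)^-=(\sigma\proj p)^-$, or $\sigma=\{s\}$ and $(\eta\proj p)^-=\{s\proj p,\,s^*\proj p\}$;
\item every $\{m\}$ with $m$ finitely inconsistent;
\item every $\{r^*\}$ with $r$ finitely trivial.
\end{enumerate}
Let $\mathcal L_p$ be the set of stars $\zeta\sub S_p$ for which $\zeta^-$ consists of one inconsistent element, and let $\F_p:=\F\proj p\cup\mathcal L_p$. A nested subsystem of $S_p$ is \emph{essentially over}~$\F_p$ if for each of its splitting stars $\rho$ there is a $\zeta\in\F_p$ such that either $\zeta^-=\rho$, or $\rho=\{s\}$ and $\zeta^-=\{s,s^*\}$.

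\begin{COR}[{\cite[Theorem 6.6]{DK}}]\label{cor:DK}
If $\F$ is essentially closed and every $S_p$ has a nested subsystem $\tau_p$ essentially over~$\F_p$, then $S$ has a closed nested subsystem over~$\F$.
\end{COR}

\begin{proof}
Let $\G_p$ consist of the traces at $p$ of the splitting stars of all those $\tau_q$ with $q\ge p$ for which $S_q$ has no degenerate elements. This is a trace system. By Corollary~\ref{cor:local} and Theorem~\ref{thm:compact}, there is a closed nested subsystem $\tau$ over its limit set. Let $O$ be a consistent orientation of $\tau$ that splits at~$\sigma$; we show that $\sigma\in\F$. For every $p$ choose such a~$q$, a splitting star $\rho$ of $\tau_q$ with $\tr_p\rho=\tr_p\sigma$, and a set $\zeta\in\F_q$ for $\rho$ as in the definition above. Note that $\tr_p\zeta^-=\tr_p\zeta$, since $\max\zeta\sub\zeta^-$.

If $\sigma=\es$, then $\zeta=\es$ and hence $\es\in\F$.

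Next let $\sigma=\{m\}$. Whenever $\zeta\in\mathcal L_q$, the projection $m\proj p$ is inconsistent. If this happens for cofinally many~$p$, then $\sigma\in\F$ by~(E2). Otherwise, for large~$p$, we have $\zeta=\eta\proj q$ for some $\eta\in\F$. Then $\tr_p\eta=\{m\proj p\}$, or else $\eta\proj p$ contains both $m\proj p$ and~$m^*\proj p$. In either case $\eta\proj p$ contains $m\proj p$, and its elements other than $m\proj p$ and $m^*\proj p$ lie below both of these, as $\eta$ is a star. This property of $\eta$ persists when we decrease~$p$. It implies that $(\eta\proj p)^-$ is $\{m\proj p\}$ or $\{m\proj p,\,m^*\proj p\}$. So $\sigma\in\F$ by~(E1).

Finally let $\sigma$ have distinct elements $m,n$. Then $O$ is regular and closed, and none of its elements lies above both $m$ and~$n$. By~\eqref{eq:compact}, for large $p$ no element of $O\proj p$ lies above both $m\proj p$ and~$n\proj p$. For such $p$ we have $|\rho|\ge|\tr_p\sigma|\ge2$, so $\zeta^-=\rho$ and $\zeta\in\F\proj q$. Hence $\sigma\in\hF$. By Lemma~\ref{lem:hull} and~(E1), $\sigma=\max\eta$ for a closed star $\eta\in\F$. Every $x\in\eta\sm\sigma$ satisfies $x<s_x$ for some $s_x\in\sigma$. Also $x<s_x^*$, as $\eta$ is a star and $s_x$ is not co-small. So $x$ is trivial, and $\{x^*\}\in\F$ by~(E3).

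We verify the premise of (E1) for $\sigma$ and an arbitrary~$p$. Suppose that some $x\in\eta\sm\sigma$ satisfies $x\proj p=s_x^*\proj p\notin\sigma\proj p$. Then every $y\in\sigma\proj p$ other than $s_x\proj p$ satisfies $y<s_x^*\proj p\le s_x\proj p$, and hence $(\sigma\proj p)^-=\{s_x\proj p\}=(\{x^*\}\proj p)^-$. If there is no such~$x$, then every element of $\eta\proj p\sm\sigma\proj p$ is trivial with a witness in~$\sigma\proj p$, and so is everything below it. Then $(\sigma\proj p)^-=(\eta\proj p)^-$. Thus $\sigma\in\F$.
\end{proof}

The second alternative in (E1) has no counterpart in Theorem~\ref{thm:compact}, unless $s$ is co-small. Here is why this matters.

\begin{PROP}\label{prop:collapse}
Let $\F$ be essentially closed, and let $\tau$ be a closed nested subsystem over~$\F$ whose essential elements contain an infinite chain. Then $\F$ contains both $\{s\}$ and $\{s^*\}$ for some~$s$, so $\{s,s^*\}$ is a tree set over~$\F$.
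\end{PROP}

\begin{proof}
Inverting the chain if necessary, we find essential $s_1<s_2<\dots$ in~$\tau$. The projections of this sequence are eventually constant, so it converges to some~$s$. Given~$p$, choose $n\ge2$ so that $r:=s_n$ and $t:=s_{n+1}$ both project to~$s\proj p$. None of the relations $t\le r$, $r\le t^*$ and $t^*\le r$ holds: the second would make $s_{n-1}$ trivial, and the third would make $s_{n+2}$ co-trivial. Choose $q\ge p$ so that all three fail for the projections to~$S_q$.

By Lemma~\ref{lem:dense}, some splitting star $\sigma\in\F$ of $\tau$ has an element $m$ with $m\proj q=r\proj q$. As $m$ and $t$ are nested, $m<t$. So the orientation that splits at $\sigma$ contains~$t^*$, and $t^*\le y$ for some $y\in\sigma$. By the choice of $q$ we have $y\ne m$. Thus $m\le y^*\le t$, and $y\proj p=s^*\proj p$. Since $\sigma$ is a star, $(\sigma\proj p)^-=\{s\proj p,\,s^*\proj p\}$. Now apply~(E1) to $\{s\}$ and to~$\{s^*\}$.
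\end{proof}

\begin{EX}
Let $S$ consist of the sets $I_n=\{1,\dots,n\}$ for $n\ge0$ and their complements $I_n^*$ in $\N=\{1,2,\dots\}$, ordered by inclusion. Project by intersecting with the sets $p=I_n$ for $n\ge2$. Let $\F$ consist of $\{I_1^*\}$ and the stars $\{I_n,I_{n+1}^*\}$ for $n\ge1$, which represent the nodes of a ray. Every $S_p=S\proj p$ is over $\tr_p\F$, and the proof of Theorem~\ref{thm:compact} recovers the ray $S$ from these paths. The set $\hF$ does not contain~$\{\es\}$. Every essentially closed superset of~$\F$, however, contains both $\{\es\}$ and~$\{\N\}$. For these, the conclusion of Corollary~\ref{cor:DK} is satisfied by $\{\es,\N\}$.\qed
\end{EX}

At the end of \cite[Section~6]{DK} the question is raised whether the closed nested subsystem in Corollary~\ref{cor:DK} can be chosen to be a tree set, and it is explained why the proof given there does not achieve this. In fact there may be no such choice.

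\begin{EX}\label{ex:notreeset}
For $n\ge1$ let $S_n$ consist of $\Sigma_n=\{r,y,x_1,\dots,x_n\}$ and a disjoint set of inverses. Its strict relations are $u<v^*$ for distinct $u,v\in\Sigma_n$, together with $r<y$, $y^*<r^*$ and $r<r^*$. Map $S_{n+1}$ to $S_n$ by sending $x_{n+1}$ to $r$ and fixing~$\Sigma_n$. The limit $S$ is described in the same way by $\Sigma=\{r,y,x_1,x_2,\dots\}$, and the $x_i$ converge to~$r$. Put $\sigma:=\Sigma\sm\{r\}$ and
$$\F:=\big\{\sigma,\ \Sigma,\ \{y^*\},\ \{y^*,r\},\ \{r^*\},\ \{x_1^*\},\ \{x_2^*\},\dots\big\}.$$

The sets $(\eta\proj n)^-$ with $\eta\in\F$ are $\Sigma_n\sm\{r\}$ and the $\{u^*\}$ with $u\in\Sigma_n$. This list contains all the splitting stars of the nested system~$S_n$, so $S_n$ is essentially over~$\F_n$.

Let us check that $\F$ is essentially closed. As $r$ is the only small element of~$S$, (E2) and (E3) hold. Our list contains no set $\{c,c^*\}$. The only trivial element of $S_n$ is~$r$, and its only witnesses are $y$ and~$y^*$. So if $\sigma'$ satisfies the premise of~(E1), then every $\sigma'\proj n$ is in the list or equals $\Sigma_n$ or~$\{y^*,r\}$. If $y\in\sigma'$, this gives $\sigma\sub\sigma'\sub\Sigma$. If $y^*\in\sigma'$, it gives $\sigma'\sub\{y^*,r\}$. Otherwise $\sigma'$ is $\{r^*\}$ or some~$\{x_i^*\}$. In all cases $\sigma'\in\F$.

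Now let $\tau$ be any closed nested subsystem over~$\F$. Then $\tau\cap\Sigma$ is a consistent orientation of~$\tau$, and it splits at an antichain contained in~$\Sigma$. The only such set in $\F$ is~$\sigma$, so $\sigma\sub\tau$. As $\tau$ is closed it contains~$r$, which is trivial with witness~$y$. So $S$ has no closed tree set over~$\F$.\qed
\end{EX}

\section{The tangle-tree duality theorem}\label{sec:duality}

If $S$ has no closed nested subsystem over~$\hF$, then Theorem~\ref{thm:compact} provides a closed orientation that avoids~$\F$. In this section we turn it into an \emph{$\F$-tangle}, a consistent orientation that avoids~$\F$, while keeping it closed.

A \emph{universe} is a separation system that is a lattice. A \emph{profinite universe}~\cite{EKT} is an inverse limit $U$ of finite universes $U_p$ whose bonding maps also preserve $\vee$ and~$\wedge$. These operations are then continuous on~$U$. A subsystem $S\sub U$ is \emph{submodular}~\cite{DEW} if for all $r,s\in S$ at least one of $r\vee s$ and $r\wedge s$ lies in~$S$.

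Until Theorem~\ref{thm:duality} is proved, let $S$ be a closed submodular subsystem of $U$ without degenerate elements, let $S_p:=S\proj p$, and let $\F$ be a set of stars in~$S$.

The following notions are due to Diestel and Oum~\cite{DO}. The set $\F$ \emph{forces} $r$ if $\{r^*\}\in\F$, and is \emph{standard} if it forces all trivial elements of~$S$. Let $r\in S$ be nontrivial. We say that a star $\sigma$ is \emph{beyond}~$r$ if $r^*\notin\sigma$ and $\sigma$ has an element $t\ge r$. This $t$ is unique: a second such element $t'$ would give $r\le t\le t'^*\le r^*$, and hence $t=r=t'$ by~\eqref{eq:between}. A separation $s\in S$ \emph{emulates} $r$ if $s\ge r$ and $s\vee y\in S$ for all $y\in S\sm\{r^*\}$ with $y\ge r$. The \emph{shift}
$$\sigma_s:=\{t\vee s\}\cup\{\,x\wedge s^*\mid x\in\sigma\sm\{t\}\,\}$$
of a star $\sigma$ beyond $r$ is then a subset of~$S$. If $\sigma_s\in\F$ for all $\sigma\in\F$ beyond~$r$, then $s$ emulates $r$ \emph{for}~$\F$. The set $\F$ is \emph{closed under shifting} if every $s$ that emulates a nontrivial unforced $r$ does so for~$\F$. The system $S$ is \emph{$\F$-separable} if for all nontrivial unforced $r,r'$ with $r\le r'^*$ there is an $s\in S$ such that $s$ emulates $r$ for $\F$ and $s^*$ emulates $r'$ for~$\F$.

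Our first lemma adapts \cite[Lemma~13]{DEW}. We only have to make its extremal choices in closed sets.

\begin{LEM}\label{lem:separable}
If $\F$ is closed under shifting, then $S$ is $\F$-separable.
\end{LEM}

\begin{proof}
Let $r\le r'^*$ be given. The set $X$ of all $s\in S$ with $r\le s\le r'^*$ such that $s\vee y\in S$ for all $y\ge r$ in $S$ is closed and contains~$r$. Let $s$ be maximal in~$X$. It suffices to show that $s\wedge x\in S$ for all $x\le r'^*$ in~$S$.

Suppose that $z:=s\wedge x\notin S$ for such an~$x$. Keeping $z$ fixed, choose $x$ minimal in the closed set $\{\,x\in S\mid x\le r'^*,\ s\wedge x=z\,\}$. Then $s\vee x\in S$ and $s<s\vee x\le r'^*$. Consider any $y\ge r$ in~$S$, and put $w:=s\vee y\in S$. If $w\wedge x\notin S$, then $w\vee x\in S$. If $w\wedge x\in S$, then $w\wedge x=x$ by the choice of~$x$, and again $w\vee x=w\in S$. So $s\vee x\in X$, contradicting the choice of~$s$.
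\end{proof}

One would like to apply the finite duality theorem to $S_p$ and $\F\proj p$. The difficulty is that the stars whose projections are beyond some $a\in S_p$ need not be beyond any common $r\in S$, so our hypotheses do not let us shift them together. We shall therefore run the induction of~\cite{DO} in~$S_p$, but keep the stars in $S$ and keep them nested there. (See also~\cite{KneipThesis} for variants of the finite argument.)

Fix $p$ such that $R:=S_p$ has no degenerate elements, and write $\pi$ for the projection $U\to U_p$. The \emph{fibre} of $a\in R$ is $S\cap\pi^{-1}(a)$. Let $K_0\sub R$ be the set of projections of the trivial elements of~$S$. Submodularity gives us full control over the other small elements of~$R$.

\begin{LEM}\label{lem:fibre}
The fibre of every small $a\in R\sm K_0$ has only one element. All trivial elements of $R$ lie in~$K_0$.
\end{LEM}

\begin{proof}
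Let $a\in R\sm K_0$ be small, and let $x$ lie in its fibre. As $x\wedge x^*$ and $x\vee x^*$ are inverse to each other, both lie in~$S$. Now $z:=x\wedge x^*$ lies in the fibre of~$a$, so it is nontrivial and distinct from~$x^*$. Hence $z=x$, and $x$ is small. Since the fibre consists of small nontrivial separations, it is an antichain. For any $x,y$ in the fibre, one of $x\vee y$ and $x\wedge y$ is in the fibre too, so $x=y$.

Suppose now that $a$ is trivial in~$R$, and let $\{r\}$ be its fibre. Every $y\in S$ with $\pi(y)\ge a$ satisfies $r\vee y\in S$. Indeed, if $r\wedge y\in S$ then it lies in the fibre of~$a$, so $r\le y$. Pick $y\in S$ such that $c:=\pi(y)$ is a witness for~$a$. Then $s:=r\vee y\in S$ projects to~$c$, and so $t:=r\vee s^*\in S$ projects to~$c^*$. We have $r\le t$ and $r\le r^*\wedge s=t^*$. Both inequalities are strict, since they are strict in~$R$. So $r$ is trivial, contrary to $a\notin K_0$.
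\end{proof}

Let us say that a finite set $\A\sub\F$ \emph{refutes} a set $K\sub R$ if $\bigcup\A$ is nested and every orientation of $R$ that includes $K$ includes $\pi(\sigma)$ for some $\sigma\in\A$. Call $K$ \emph{viable} if it is down-closed in~$R$, satisfies $K_0\sub K$ and $K\cap K^*=\es$, and is not refuted by any~$\A$.

For the next two lemmas let $K$ be viable, let $a$ be a minimal element of $R\sm(K\cup K^*)$, and put
$$L:=K\cup\{a\}\qquad\text{and}\qquad W:=\{\,y\in R\sm L^*\mid y>a\,\}.$$
Clearly $L\cap L^*=\es$. The set $L$ is down-closed, since any $y<a$ lies in $K\cup K^*$ but not in the up-closed set~$K^*$. As $K$ is down-closed, $W$~misses $L$ as well as~$L^*$. By Lemma~\ref{lem:fibre}, $a$~is nontrivial in~$R$, so $W\cap W^*=\es$.

A set $\A$ that refutes $L$ is \emph{rooted at}~$r$ if $r$ lies in the fibre of~$a$ and every $\sigma\in\A$ has an element $t\ge r$ and satisfies $\pi(\sigma)\cap L^*=\es$.

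\begin{LEM}\label{lem:root}
If $L$ can be refuted, then it is refuted by a set that is rooted at some~$r$.
\end{LEM}

\begin{proof}
Let $\A_0$ refute~$L$. As it does not refute~$K$, some orientation $Q_1\supe K$ of $R$ includes no $\pi(\sigma)$ with $\sigma\in\A_0$. Then $a^*\in Q_1$. Replacing $a^*$ with $a$ yields an orientation that includes $L$, and hence $\pi(\sigma_0)$ for some $\sigma_0\in\A_0$. Thus $a\in\pi(\sigma_0)$ and $\pi(\sigma_0)\cap L^*=\es$. In particular, $a$ is nested with every element of $\pi(\bigcup\A_0)$. We claim that
\begin{equation}\label{eq:horn}
\begin{minipage}[c]{0.85\textwidth}\em
if $\sigma\in\A_0$ and $\pi(\sigma)\cap L^*=\es$, then $\pi(\sigma)$ has at most one element in $W\cup\{a\}$, and all its other elements lie in $K\cup W^*$.
\end{minipage}
\end{equation}
Indeed, if $z\in\pi(\sigma)\sm L$ then neither $z$ nor $z^*$ lies in~$L$. So neither lies below~$a$, and by nestedness one of them lies in~$W$. If distinct $y,z\in\pi(\sigma)$ lie above~$a$, then $a\le y\le z^*\le a^*$. As $a^*\notin\pi(\sigma)$, this gives $y=a=z$ by~\eqref{eq:between}, a contradiction.

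Let $\A$ be the set of all $\sigma\in\A_0$ for which $\pi(\sigma)$ misses $L^*$ and meets $W\cup\{a\}$. Note that $\sigma_0\in\A$. To show that $\A$ refutes~$L$, let $Q_2\supe L$ be an orientation of~$R$. Obtain an orientation $Q$ from $Q_2$ by replacing $y^*$ with $y$ for all $y\in (W\cap Q_1)\sm Q_2$. Then
$$L\sub Q\sub Q_1\cup Q_2\qquad\text{and}\qquad Q\cap(K\cup W^*)\sub Q_1\cap Q_2.$$
Pick $\sigma\in\A_0$ with $\pi(\sigma)\sub Q$. Some $y\in\pi(\sigma)$ is not in~$Q_1$, and hence is in~$Q_2$. By~\eqref{eq:horn} we have $y\in W\cup\{a\}$, and all other elements of $\pi(\sigma)$ lie in $K\cup W^*$ and thus in~$Q_2$. So $\sigma\in\A$ and $\pi(\sigma)\sub Q_2$, as required.

It remains to find~$r$. Let $T\ne\es$ be the set of elements of $\bigcup\A$ in the fibre of~$a$. If $a$ is small then $|T|=1$, by Lemma~\ref{lem:fibre}. If not, then no star has two elements in~$T$. In either case $T$ is finite; let $r$ be minimal in~$T$. Given $\sigma\in\A$, pick $t\in\sigma$ with $\pi(t)\ge a$. Recall that $t$ and $r$ are nested. If $t\le r$, then $t\in T$ and so $t=r$. If $t\le r^*$, then $a\le\pi(t)\le a^*$; so $a$ is small, $\pi(t)=a$ by~\eqref{eq:between}, and again $t=r$. We cannot have $t\ge r^*$, as then $\pi(t)\in L^*$. Hence $t\ge r$ in every case.
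\end{proof}

Once a refutation is rooted, we can shift it.

\begin{LEM}\label{lem:shift}
Let $\A$ refute $L$ and be rooted at~$r$. Then $r$ is nontrivial and unforced, and every star in $\A$ is beyond~$r$. If $s$ emulates $r$ for~$\F$, then $\A_s:=\{\,\sigma_s\mid\sigma\in\A\,\}$ refutes $K\cup\{\pi(s)\}$.
\end{LEM}

\begin{proof}
As $a\notin K_0$, the separation $r$ is nontrivial. Every $\sigma\in\A$ is beyond~$r$, since $a^*\notin\pi(\sigma)$. In particular, $r$ is nested with all elements of $\bigcup\A$. So if $r$ were forced, $\A\cup\{\{r^*\}\}$ would refute~$K$.

Up to inversion, the elements of $\bigcup\A_s$ have the form $y\vee s$, where $r\le y\ne r^*$ and $y$ or $y^*$ lies in $\bigcup\A$. Consider two such separations $y,z$. If they are comparable, then so are $y\vee s$ and $z\vee s$. If $y^*\le z$, then $(y\vee s)^*\le z\vee s$. If $y\le z^*$, then $y=r=z$ by~\eqref{eq:between}. Hence $\bigcup\A_s$ is nested.

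Put $c:=\pi(s)\ge a$, and let $Q\supe K\cup\{c\}$ be an orientation of~$R$. Choose an orientation $Q'\supe L$ of $R$ that contains an element $y$ of $W$ if and only if $y\vee c\in Q$. Pick $\sigma\in\A$ with $\pi(\sigma)\sub Q'$. We show that $\pi(\sigma_s)\sub Q$.

Let $t$ be the element of $\sigma$ above~$r$. If $\pi(t)=a$, then $\pi(t\vee s)=c\in Q$. Otherwise $\pi(t)\in W\cap Q'$, and $\pi(t\vee s)\in Q$ by the choice of~$Q'$.

Now let $x\in\sigma\sm\{t\}$, and put $y:=\pi(x)^*\ge a$. If $\pi(x)\in K$, then also $\pi(x\wedge s^*)\in K\sub Q$. We cannot have $\pi(x)=a$: then $a$ would be small and $x=r$ by Lemma~\ref{lem:fibre}, contrary to the uniqueness of~$t$. In the remaining case $\pi(x)\notin L\cup L^*$, so $y\in W\sm Q'$. Then $y\vee c\notin Q$. As $y\vee c=\pi(x^*\vee s)$ lies in~$R$, its inverse $\pi(x\wedge s^*)$ lies in~$Q$.
\end{proof}

Gluing two shifted refutations, we can make an orientation consistent without leaving the level~$p$.

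\begin{LEM}\label{lem:strong}
Assume that $\F$ is standard and $S$ is $\F$-separable. If some orientation of $R$ avoids~$\F\proj p$, then so does some down-closed orientation of~$R$.
\end{LEM}

\begin{proof}
As $\F$ is standard, the given orientation includes~$K_0$. So $K_0\cap K_0^*=\es$, and $K_0$ cannot be refuted. Anything strictly below an element of $K_0$ is trivial in~$R$, and thus lies in $K_0$ by Lemma~\ref{lem:fibre}. Hence $K_0$ is viable. Let $K$ be a maximal viable set. If $K$ is an orientation of~$R$ we are done, as no set $\{\sigma\}\sub\F$ refutes it.

Suppose not. Choose minimal elements $a,b$ of $R\sm(K\cup K^*)$ with $b\le a^*$, possibly equal. By the maximality of~$K$, both $K\cup\{a\}$ and $K\cup\{b\}$ can be refuted. By Lemma~\ref{lem:root} they are refuted by sets $\A$ and~$\B$ rooted at some $r$ and~$r'$, respectively.

By submodularity, $S$ contains $r\wedge r'^*$ or $(r\vee r'^*)^*=r'\wedge r^*$. These project to $a$ and~$b$, respectively. In the first case $\A$ is also rooted at $r\wedge r'^*$, and in the second $\B$ is also rooted at $r'\wedge r^*$. So we may assume that $r\le r'^*$.

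By Lemma~\ref{lem:shift}, $r$ and $r'$ are nontrivial and unforced. Hence there is an $s\in S$ such that $s$ emulates $r$ for $\F$ and $s^*$ emulates $r'$ for~$\F$. Then $\A_s$ refutes $K\cup\{\pi(s)\}$ and $\B_{s^*}$ refutes $K\cup\{\pi(s)^*\}$. Up to inversion, the elements of $\bigcup\A_s$ lie above $s$ and those of $\bigcup\B_{s^*}$ lie below~$s$, so the union of these two sets is nested. Thus $\A_s\cup\B_{s^*}$ refutes~$K$, a contradiction.
\end{proof}

This brings us to our second main result.

\begin{THM}\label{thm:duality}
Let $S$ be a closed submodular separation system without degenerate elements in a profinite universe, and let $\F$ be a standard set of stars in~$S$. Assume that $\F$ is closed under shifting, or just that $S$ is $\F$-separable. Then exactly one of the following holds:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $S$ has a closed $\F$-tangle.
\item $S$ has a closed nested subsystem over~$\hF$.
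\end{enumerate}
\end{THM}

\begin{proof}
By Lemma~\ref{lem:separable}, $S$ is $\F$-separable. Suppose that some closed orientation $O$ of $S$ avoids~$\F$. For large~$p$, the system $S_p$ has no degenerate elements, and by Lemma~\ref{lem:level} its orientation $O\proj p$ avoids~$\F\proj p$. By Lemma~\ref{lem:strong}, some down-closed orientation $K$ of $S_p$ avoids $\F\proj p$. Being down-closed, $K$ is regular and avoids even $\tr_p\F$. Its preimage in $S$ is therefore a closed regular orientation that avoids~$\hF$.

Since $\F\sub\hF$, this shows that (i) holds if and only if some closed orientation of $S$ avoids~$\hF$. By Theorem~\ref{thm:compact}, that is the case if and only if (ii) fails.
\end{proof}

Note that the stars in $\F$ may be infinite, and that $\F$ need not be closed in any topological sense. The finite theorem of~\cite{DO} requires only $\F$-separability, not submodularity. For profinite systems this is not enough.

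\begin{EX}\label{ex:cantor}
Let $X$ consist of the middle-thirds Cantor set $C\sub[0,1]$ and the midpoints of its gaps. For each gap $(a,b)$ with midpoint $c$ put $a\prec c$ and $b\prec c$, and let there be no other strict relations. Then $X=\varprojlim X_n$, where $X_n$ consists of the $2^n$ intervals left after $n\ge 1$ steps and the midpoints of the gaps between them, each midpoint lying above its two neighbouring intervals. Let $S$ be the disjoint union of $X$ and an inverse copy~$X^*$, with no relations between the two, and define $S_n$ likewise. There are no small separations, so the following set of stars is standard:
$$\F:=\big\{\{0^*\},\{1\}\big\}\cup\big\{\{a,c^*\}\mid (a,b)\text{ a gap with midpoint }c\big\}\cup\big\{\{x,x^*\}\mid x\in X\big\}.$$

We can view $S$ as a closed subsystem of a profinite universe. Indeed, make the lattice $\{0,1\}^2$ a universe by $(i,j)^*=(1-j,1-i)$. The maps $x\mapsto(\chi(x\proj n),\,1-\chi(x^*\proj n))$, where $\chi$ ranges over the indicator functions of the up-closed subsets of the~$S_n$, embed $S$ continuously in a power of this universe.

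Every separation emulates itself for~$\F$. To see that $S$ is $\F$-separable, it thus suffices to check that the midpoint $c$ of a gap $(a,b)$ emulates both $a$ and $b$ for~$\F$. The only element strictly above $a$ or $b$ is~$c$. The only stars in $\F$ beyond $a$ or $b$ are $\{a,c^*\}$ and $\{c,c^*\}$, and both shift to $\{c,c^*\}\in\F$.

Suppose $O$ is a closed $\F$-tangle. By Lemma~\ref{lem:level}, $O\cap C$ is open and closed in~$C$. It contains $0$ but not~$1$, so there is a gap $(a,b)$ with $a,b^*\in O$. Its midpoint $c$ lies in $O$ because $\{a,c^*\}\in\F$. As $b\prec c$, this contradicts consistency.

On the other hand, the orientation consisting of $X\cap[0,\frac12]$ and $(X\cap[\frac23,1])^*$ is the preimage of an orientation of $S_1$ that avoids $\F\proj1=\tr_1\F$. So it is closed and avoids~$\hF$. By Theorem~\ref{thm:compact}, $S$ has no closed nested subsystem over~$\hF$ either.\qed
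\end{EX}

\section{Tangles in infinite matroids}\label{sec:matroids}

Let $M$ be a matroid in the sense of~\cite{axioms}, not necessarily finitary, on a set $E$ of any cardinality at least~2. Its connectivity function $\kappa$ was defined by Bruhn and Wollan~\cite{BW}: if $B_X$ and $B_Y$ are bases of $X$ and $Y=E\sm X$, and $B\sub B_X\cup B_Y$ is a basis of~$M$, then $\kappa(X)=|(B_X\cup B_Y)\sm B|$, an integer or~$\infty$. They show in \cite[Sections 4 and~5]{BW} that $\kappa$ is well defined and submodular, and that $\kappa_N(X\cap E(N))\le\kappa_M(X)$ for every minor $N$ of~$M$.

The power set $2^E$, with inclusion and complementation, is a profinite universe: project by intersecting with the finite sets $p\sub E$. Fix an integer $k\ge1$, and let
$$S:=\{\,X\sub E\mid\kappa(X)<k\,\}.$$
This is a submodular subsystem without degenerate elements. Its only small element is~$\es$, and its stars are its subsets of pairwise disjoint sets.

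\begin{LEM}\label{lem:matroidclosed}
$S$ is closed in $2^E$.
\end{LEM}

\begin{proof}
Let $\kappa(X)\ge k$. Choose $B_X,B_Y,B$ as above with $B_X\sub B$, and a set $F\sub B_Y\sm B$ of size~$k$. In the restriction $N_0$ of $M/(B\cap B_Y)$ to $B_X\cup F$, the set $B_X$ is a basis and $F$ is independent. Extend $F$ to a basis $F\cup J$ of~$N_0$ with $J\sub B_X$. If one of the two differences of two bases is finite, then both have the same size~\cite{axioms}. So $F':=B_X\sm J$ has size~$k$. The finite minor $N:=N_0/J$ is the disjoint union of its bases $F'$ and~$F$, so $\kappa_N(F')=k$. Hence $\kappa(X')\ge k$ for every $X'$ that agrees with $X$ on the finite set $F\cup F'$.
\end{proof}

A \emph{tangle of order~$k$} in $M$ is an orientation $O$ of $S$ that contains no set $E\sm\{e\}$ and no three sets, not necessarily distinct, with union~$E$. If $E$ is infinite, then the sets in $S$ outside a given free ultrafilter always form such a tangle, so its existence says nothing about~$M$. Let us call $O$ \emph{finitely determined} if there is a finite $p\sub E$ such that whether $X\in S$ lies in $O$ depends only on $X\cap p$. By Lemma~\ref{lem:level}, this just means that $O$ is closed.

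By a \emph{branch-decomposition of $M$ in~$S$} we mean a closed nested subsystem of $S$ that contains all the singletons $\{e\}$, and whose splitting stars are either of the form $\{E\sm\{e\}\}$ or partitions of $E$ into three nonempty sets. For finite $E$ these are, apart from $\es$ and~$E$, the sets displayed by the edges of a cubic tree with leaf set~$E$. For infinite $E$ one has to allow more general tree-like structures, as Courcelle~\cite{Courcelle} did in his compactness theorem for the rank-width of countable graphs. Our last result extends the duality theorem for finite matroids~\cite{GMX,DO2}; the choice of stars in its proof follows~\cite{DO2}.

\begin{THM}\label{thm:matroid}
Every matroid $M$ with at least two elements has either a finitely determined tangle of order~$k$ or a branch-decomposition in $\{\,X\mid\kappa(X)<k\,\}$, but not both.
\end{THM}

\begin{proof}
Let $\F$ consist of the stars in $S$ that have at most three elements and union~$E$, and those of the form $\{E\sm\{e\}\}$. It contains~$\{E\}$, and so is standard. A shift of a star $\sigma$ is a star with at most $|\sigma|$ elements whose union includes $\bigcup\sigma$. So $\F$ is closed under shifting, and by Lemma~\ref{lem:matroidclosed} we can apply Theorem~\ref{thm:duality}. It remains to translate its two alternatives.

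Every tangle of order $k$ is clearly an $\F$-tangle. Conversely, an $\F$-tangle $O$ does not contain~$E$, so it is regular and hence down-closed. Suppose three sets in $O$ cover~$E$. For any two of them, $X$ and $Y$ say, one of $X\sm Y$ and $Y\sm X$ lies in $S$ by submodularity, and hence in~$O$. Shrinking one set from each of the three pairs in turn in this way, we obtain a subset of $O$ in~$\F$, a contradiction. So $O$ is a tangle of order~$k$.

Every branch-decomposition in $S$ is over $\F\sub\hF$. Conversely, let $\tau$ be a closed nested subsystem over~$\hF$, and let $\sigma$ split~$\tau$. Write $\sigma=\max\eta$ as in Lemma~\ref{lem:hull}. Since $\eta\proj p\in\F\proj p$ for all~$p$, the set $\eta$ consists of at most three pairwise disjoint sets. If these miss some $e\in E$, then $\eta\proj p=\{p\sm\{e\}\}$ for all $p\owns e$, so $\eta=\{E\sm\{e\}\}$. Thus $\sigma$ is either of this form or a partition of $E$ into at most three nonempty sets.

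For each $e\in E$, the set $\{\,X\in\tau\mid e\notin X\,\}$ is a closed consistent orientation of~$\tau$. It splits at a star that does not cover~$e$, which must be $\{E\sm\{e\}\}$. So $\tau$ contains all singletons. Then $E$ is not an essential element of~$\tau$, so $\{E\}$ does not split~$\tau$. Neither does a partition $\{X,X^*\}$, since it lies in no orientation. Hence $\tau$ is a branch-decomposition.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Albrechtsen} S.~Albrechtsen, Tangle-tree duality in infinite graphs, arXiv:2405.06756.

\bibitem{vBD} H.~von Bergen and R.~Diestel, Tangle structure trees II: trees of tangles and tangle-tree duality, arXiv:2603.17756.

\bibitem{axioms} H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan, Axioms for infinite matroids, \emph{Adv.\ Math.} 239 (2013), 18--46.

\bibitem{BW} H.~Bruhn and P.~Wollan, Finite connectivity in infinite matroids, \emph{European J.\ Combin.} 33 (2012), 1900--1912; arXiv:1101.5621.

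\bibitem{Courcelle} B.~Courcelle, Several notions of rank-width for countable graphs, \emph{J.~Combin.\ Theory Ser.~B} 123 (2017), 186--214.

\bibitem{ASS} R.~Diestel, Abstract separation systems, \emph{Order} 35 (2018), 157--170.

\bibitem{DEW} R.~Diestel, J.~Erde and D.~Wei\ss auer, Structural submodularity and tangles in abstract separation systems, \emph{J.~Combin.\ Theory Ser.~A} 167 (2019), 155--180; arXiv:1805.01439.

\bibitem{DK} R.~Diestel and J.~Kneip, Profinite separation systems (extended version), arXiv:1804.01921.

\bibitem{DO} R.~Diestel and S.~Oum, Tangle-tree duality in abstract separation systems, \emph{Adv.\ Math.} 377 (2021), 107470.

\bibitem{DO2} R.~Diestel and S.~Oum, Tangle-tree duality: in graphs, matroids and beyond, \emph{Combinatorica} 39 (2019), 879--910.

\bibitem{EKT} C.~Elbracht, J.~Kneip and M.~Teegen, Trees of tangles in infinite separation systems, arXiv:2005.12122.

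\bibitem{KneipTreeSets} J.~Kneip, Profinite tree sets, arXiv:1909.12615.

\bibitem{KneipThesis} J.~Kneip, \emph{Tangles and where to find them}, dissertation, Universit\"at Hamburg, 2020.

\bibitem{GMX} N.~Robertson and P.\,D.~Seymour, Graph minors.~X. Obstructions to tree-decomposition, \emph{J.~Combin.\ Theory Ser.~B} 52 (1991), 153--190.

\end{thebibliography}

\end{document}
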